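\documentclass[10pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\MM}{\mathbb M}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Rc}{\mathcal R}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fF}{\mathfrak F}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\cb}{\mathsf b}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\End}{End}
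\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\med}{med}

\begin{document}
\title{C*-structure of the full algebra of interacting Fermi fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the algebra generated by the local S-matrices of Fermi fields with
arbitrary nonderivative interactions, including all coefficients of their
expansion in Grassmann variables. We show that it embeds into an ultraproduct
of matrix algebras, and hence has a C*-norm with values in an ordered extension
of the real numbers. Real values are impossible, and for every larger invariant
space of interactions the algebra is zero.
\end{abstract}
\maketitle

\section{Introduction}

Buchholz and Fredenhagen \cite{BF20} associated a C*-algebra to the Lagrangian
of a scalar field. Its generators are unitaries $S(F)$, labelled by local
interactions $F$ and subject to causal factorization and a unitary
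Schwinger--Dyson equation. These relations define a group, so a regular
representation supplies the C*-norm. A recent review of this approach is
contained in \cite{Rej26}.

Brunetti, D\"utsch, Fredenhagen and Rejzner \cite{BDFR} carried the relations
over to Fermi fields. The interactions then depend on auxiliary Grassmann
variables, and the coefficients of $S(F)$ in these variables generate a
*-algebra $\fA$. It contains the S-matrices, the interacting fields and all
their time ordered products. The coefficients obey linear relations, so the
regular representation is no longer available. The final structure theorem of
that paper, \cite[Thm.~6.2]{BDFR}, concerns the subalgebra $\fB$ generated by
the free Dirac field and the S-matrices without Grassmann variables. It asserts
that $\fB$ has a C*-norm. We know of no result on the positivity of $\fA$
itself. The purpose of this paper is to determine the C*-structure of the whole
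algebra.

One first has to choose the interactions (Sections~\ref{sec:func}
and~\ref{sec:alg}). In \cite{BDFR} all local functionals are admitted. An
interaction can then cancel the Lagrangian in an open set, and this forces
$\fA=0$. (For scalar fields, kinetic perturbations were restricted from the
outset in \cite{BF21}.) We admit all interactions without derivatives, as in
\cite{BF20}, and prove that the algebra vanishes for every larger space with
the natural invariance properties.

Our main result is Theorem~\ref{thm:main}. \emph{In every spacetime dimension,
$\fA$ is nonzero, and each finite dimensional subspace of $\fA$ can be mapped
injectively into a matrix algebra so that products and adjoints are preserved
exactly.} The full algebra therefore has a C*-norm and a faithful positive
trace, provided that $\RR$ is replaced by an ordered extension field.
Positivity over ordered fields is familiar from deformation quantization
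\cite{BW}, but here neither $\hbar$ nor the couplings are formal.

The extension of $\RR$ is necessary. We exhibit a nonzero element of $\fB$
which is annihilated by all real valued C*-seminorms (Theorem~\ref{thm:inf}).
Thus \cite[Thm.~6.2]{BDFR} is void for the original space of interactions and
fails for the nonderivative ones. Its aim is nevertheless reached: $\fB$ has an
enveloping C*-algebra which contains both the algebra of the S-matrices and the
algebra of canonical anticommutation relations (Corollary~\ref{cor:real}).

For the proof we solve any finite set of relations by a circuit of finite
dimensional unitaries placed between Cauchy surfaces (Section~\ref{sec:circ}).
Circuits are a known tool for causal evolutions of discrete systems \cite{ANW};
the additional task here is to keep the Schwinger--Dyson equation exact. We
then show that such solutions separate the elements of $\fA$
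(Section~\ref{sec:mat}). This step uses a tensor product argument in the spirit
of Fell's absorption principle, and standard techniques for partially commuting
variables, which are recalled in the appendix. The consequences for C*-norms
are drawn in Section~\ref{sec:cstar}.

\section{Functionals and Grassmann variables}\label{sec:func}

Let $\MM=\RR\times\RR^s$, $s\ge1$, be Minkowski space, with points
$x=(t,\bx)$, and let $E\neq0$ be a finite dimensional Euclidean space. The free
Lagrangian is $L=\frac12(\psi,P\psi)$ with
\[
P=A^\mu\partial_\mu+M,\qquad A^0=1,\qquad \|A^ip_i\|\le|\mathbf p|\quad
(\mathbf p\in\RR^s),
\]
where the constant matrices $A^i$ are symmetric and $M$ is antisymmetric. This
covers any finite number of Dirac, Weyl and Majorana fields. For the Dirac field
in four dimensions, $E$ is $\CC^4$ as a real space and
$P=-i\gamma^0(i\gamma^\mu\partial_\mu-m)$.

The letter $G$ denotes a finite dimensional real Grassmann algebra. All other
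algebras are complex, unital and $\mathbb Z_2$-graded, and tensor products are
graded. If $B$ is a *-algebra, we extend the involution to $G\otimes B$ by
$\eta^*=\eta$ for even and $\eta^*=-i\eta$ for odd $\eta\in G$. Then every
homomorphism of Grassmann algebras preserves the involution. The convention
with selfadjoint generators and an imaginary kinetic term is recovered by
rescaling the odd variables with a phase.

We use the space of densities without derivatives and without constant term,
\[
\Fc=C_c^\infty(\MM,\Lambda^{\ge1}E^*),
\]
and identify a density $F(\psi)$ with its integral. Let $\Fc(G)$ be the even
part of $G\otimes\Fc$. The \emph{body} $F_0\in\Fc(\RR)$ of $F\in\Fc(G)$ is
obtained by setting the generators of $G$ to zero. For a subspace $H$ of
$V_c=C_c^\infty(\MM,E)$ we put $H(G)=G_{\rm odd}\otimes H$. For $h\in V_c(G)$,
the shifted functional $F^h+\delta_hL$ of \cite{BDFR} equals
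$h\cdot F+\int\ell(F,h)$, where
\[
(h\cdot F)(\psi)=F(\psi+h)-F(h)+(\psi,Ph),\qquad
\ell(F,h)=F(h)+\tfrac12(h,Ph).
\]
Shifts do not change the body. Since
$(k,Ph)-(h,Pk)=\partial_\mu(k,A^\mu h)$ for $h,k\in V_c(G)$, we have
\begin{equation}\label{eq:cocycle}
k\cdot(h\cdot F)=(h+k)\cdot F,\qquad
\ell(F,h)+\ell(h\cdot F,k)=\ell(F,h+k)+\tfrac12\partial_\mu(k,A^\mu h).
\end{equation}

As in \cite{BDFR}, everything has to depend on $G$ functorially.

\begin{definition}
A \emph{function} with values in $B$ is a family of maps
$T:\Fc(G)\to G\otimes B$ which commutes with all homomorphisms $G\to G'$. It is
\emph{localized} in an open set $O$ if $T(F)$ depends only on $F|_O$. It is
even, odd, invertible or unitary if all its values are.
\end{definition}

For $G=\Lambda\RR^n$ we write $T(F)=\sum_I\eta_IT_I(F)$ and call the
$T_I(F)\in B$ the \emph{coefficients} of $T$. Functions are added and
multiplied pointwise. A function is invertible if its values on bodies are.

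\begin{lemma}\label{lem:free}
For each open set $O$ there is a set $Y$ of even and odd letters, with a subset
$Y^\times$ of even letters, such that the algebra freely generated by $Y$ and
the inverses of $1+y$, $y\in Y^\times$, carries a universal even invertible
function localized in $O$. Its values on bodies are the elements $1+y$,
$y\in Y^\times$.
\end{lemma}

Here universal means that every such function is the image of this one under a
unique homomorphism.

\begin{proof}
Regard the $T_I(F)$ as symbols of parity $|I|$. Functoriality and localization
are linear relations among them, which mix neither the two parities nor the
cases $I=\emptyset$ and $I\ne\emptyset$. For $I=\emptyset$ they say exactly
that $T_\emptyset(F)$ depends only on $F_0|_O$. Let $Y^\times$ consist of the
symbols $T_\emptyset(F_0)-1$, one for each $F_0|_O$. As the remaining letters
take a homogeneous basis of the span of the other symbols modulo the relations.
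\end{proof}

\section{The dynamical algebra}\label{sec:alg}

We state the relations of \cite[Sect.~4]{BDFR}, with constant functionals
eliminated by the rule $S(F+\eta)=e^{i\eta}S(F)$. It is useful to keep
$c=1/\hbar$ as a real parameter.

\begin{definition}
An \emph{S-matrix of level $c$} is an even invertible function $S$ with
$S(0)=1$ and
\begin{align}
S(F_1+F_2+F_3)&=S(F_1+F_2)S(F_2)^{-1}S(F_2+F_3)
&&\text{if }\supp F_1\cap J_-(\supp F_3)=\emptyset,\label{eq:C}\\
S(h\cdot F)&=e^{-ic\int\ell(F,h)}\,S(F)&&\text{for }h\in V_c(G).\label{eq:D}
\end{align}
\end{definition}

Let $\fF$ be the algebra of Lemma~\ref{lem:free} for $O=\MM$, with universal
function $\mathbf S$. For $a\in\fF$ and an even invertible function $T$, we
write $a(T)$ for the image of $a$ under $\mathbf S\mapsto T$. The
\emph{dynamical algebra} is $\fA=\fF/\Ic$, where the ideal $\Ic$ is generated
by the coefficients of the above relations for $c=1$. The substitution
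$S\mapsto(S^{-1})^*$ preserves the relations. By universality, $\fF$ and $\fA$
therefore have unique involutions for which $\mathbf S$ is unitary.

\begin{remark}
In \cite{BDFR} one first forms an algebra $\fA_G$ for each $G$, and then the
universal algebra with natural homomorphisms $\fA_G\to G\otimes\fA$. This is
the same universal problem. Apart from the restriction to $\Fc$, we have kept
only the even real labels, which are the ones with unitary S-matrices. We shall
not need the homomorphisms $\fA_G\to G\otimes\fA$ to be injective.
\end{remark}

The space $\Fc$ is maximal in the following sense. The statement applies in
particular to the space of all local functionals.

\begin{proposition}\label{prop:max}
Let $\Fc'\supsetneq\RR\oplus\Fc$ be a vector space of local functionals which
is spanned by functionals homogeneous in $\psi$. Suppose that it is stable
under derivatives in directions $h\in V_c$, under the substitutions
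$\psi\mapsto a\psi$ with $a\in C^\infty(\MM,\End E)$, and under the full
Poincar\'e group acting on $\MM$. Then the dynamical algebra with labels from
$\Fc'$ is zero.
\end{proposition}

\begin{proof}
Let $\mathcal Q$ be the space of formally antisymmetric differential operators
$D$ with $\int(\psi,D\psi)\in\Fc'$. Take a homogeneous
$F\in\Fc'\setminus(\RR\oplus\Fc)$. Its degree $n$ is at least $2$, and its
derivatives of order $n-2$ give elements of $\mathcal Q$. If all of these had
order zero, the Euler--Lagrange expression of $F$ would be
$C^\infty(\MM)$-multilinear, and $F$ would lie in $\Fc$. So $\mathcal Q$
contains an operator of positive order.

Let $\mathcal M$ be the $C^\infty(\MM,\End E)$-bimodule generated by
$\mathcal Q$. Polarization of $a\mapsto a^TDa$ shows that $X-X^T\in\mathcal Q$
for $X\in\mathcal M$. Taking commutators with coordinate functions and
multiplying by matrix units, we find in $\mathcal M$ a nonzero vector field, up
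to terms of order zero. Its Poincar\'e transforms span the tangent spaces near
some point. Hence, again up to order zero, $fPf\in\mathcal M$ for a test
function $f$ which equals $1$ on an open set. Since $\Fc\subset\Fc'$, it
follows that $L(f)=\frac12\int(f\psi,Pf\psi)\in\Fc'$.

Let $0\ne k\in V_c$ be supported in that open set, and let $\eta,\eta'$ be two
generators of $G$. For $F=-L(f)+\int(\psi,\eta k)$ and $h=\eta'k$ we get
$F^h+\delta_hL=F+\eta'\eta\int|k|^2$. The dynamical relation gives
$\eta'\eta\,S(F)=0$, and $S(F)$ is invertible. Thus $1=0$.
\end{proof}

A \emph{truncation} $\Rc$ consists of a finite dimensional subspace
$H\subset V_c$ and finitely many pairs of nonempty compact sets $K_\nu^\pm$,
$\nu=1,\dots,N$, with $K^+_\nu\cap J_-(K^-_\nu)=\emptyset$. Its relations are
\begin{itemize}
\item $S(0)=1$;
\item \eqref{eq:C}, whenever $\supp F_1\subset K_\nu^+$ and
$\supp F_3\subset K^-_\nu$ for some $\nu$;
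\item \eqref{eq:D} with $c=1$, for $h\in H(G)$.
\end{itemize}
They generate an ideal $\Ic_\Rc\subset\fF$. The truncations are directed by
inclusion, and $\Ic=\bigcup_\Rc\Ic_\Rc$. A \emph{matrix model} of $\Rc$ is an
even unitary function with values in a nonzero finite dimensional C*-algebra
which satisfies the relations of $\Rc$.

\section{Unitary circuits}\label{sec:circ}

A \emph{surface} is a function $\theta:\RR^s\to\RR$ with Lipschitz constant
less than $1$. Two surfaces $\theta^-\le\theta^+$ which agree outside a bounded
set enclose a \emph{lens} $C=\{\theta^-(\bx)<t<\theta^+(\bx)\}$ with
\emph{base} $D=\{\theta^-<\theta^+\}\subset\RR^s$. The Cauchy data of
$h\in V_c$ on $\theta$ are
\[
(r_\theta h)(\bx)=\bigl(1-A^i\partial_i\theta(\bx)\bigr)^{1/2}h(\theta(\bx),\bx),
\qquad r_\theta h\in L^2(\RR^s,E).
\]
We have $r_{\theta^+}h=r_{\theta^-}h$ almost everywhere outside $D$. With
$r^\pm=1_Dr_{\theta^\pm}$, Gauss' theorem gives
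\begin{equation}\label{eq:gauss}
\int_C\partial_\mu(k,A^\mu h)=(r^+k,r^+h)-(r^-k,r^-h).
\end{equation}
Suppose that $h\in V_c$ solves $(P+q)h=0$ on $C$, with an antisymmetric matrix
function $q$. Then $\partial_\mu(h,A^\mu h)=0$ on $C$. So $\|1_Dr_\theta h\|$
is the same for all convex combinations $\theta$ of $\theta^\pm$, and therefore
\begin{equation}\label{eq:energy}
\|r^+h\|=\|r^-h\|,\qquad\text{and this norm vanishes only if }h|_C=0 .
\end{equation}

For $\Kc\subset L^2(\RR^s,E)$ let $\Cl(\Kc)$ be the Clifford algebra with odd
selfadjoint generators $\cb(v)$, where $\{\cb(v),\cb(w)\}=(v,w)$. We put
$\cb(\eta v)=\eta\,\cb(v)$ and $\kappa=e^{-i\pi/4}$. For
$v,w\in G_{\rm odd}\otimes\Kc$, the elements $W(v)=\exp(\kappa\,\cb(v))$ are
even and unitary, and
\begin{equation}\label{eq:weyl}
W(v)W(w)=e^{\frac i2(v,w)}W(v+w).
\end{equation}

We first solve the Schwinger--Dyson equation in a single lens.

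\begin{lemma}\label{lem:gate}
Let $C$ be a lens with base $D$, let $H\subset V_c$ be finite dimensional, and
let $c>0$. Put $W^\pm(h)=W(\sqrt c\,r_{\theta^\pm}h)$. There is a finite
dimensional $\Kc\subset L^2(D,E)$ for which the following $\Cl(\Kc)$-valued
functions, localized in $C$, exist.
\begin{itemize}
\item[(i)] An even unitary function $V$, called a \emph{gate}, with
\[
V(h\cdot F)=e^{-ic\int_C\ell(F,h)}\,W^+(h)V(F)W^-(h)^{-1},\qquad h\in H(G).
\]
\item[(ii)] For each linear form $\varphi$ on $H$ which depends only on $h|_C$,
an odd function $m$ with
\[
m(h\cdot F)=W^-(h)m(F)W^-(h)^{-1}-\varphi(h),\qquad h\in H(G).
\]
\end{itemize}
\end{lemma}

\begin{proof}
The Cauchy data outside $D$ contribute the same factor to $W^+$ and $W^-$, and
this factor commutes with $G\otimes\Cl(L^2(D,E))$. We may thus replace
$r_{\theta^\pm}$ by $r^\pm$, and restrict all shifts and densities to $C$.
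Choose $\Kc\supset r^+H+r^-H$ with $\dim\Kc\ge\dim H+2$. (For an empty lens
take $V=1$ and $m=0$.)

For a $\Cl(\Kc)$-valued function $T$ localized in $C$, put
\[
\widetilde T(F,h)=e^{ic\int_C\ell(F,h)}\,W^+(h)^{-1}T(h\cdot F)W^-(h).
\]
By \eqref{eq:gauss}, the phases from \eqref{eq:cocycle} and \eqref{eq:weyl}
cancel, so that
\[
\widetilde T(F,h+k)=e^{ic\int_C\ell(F,h)}\,W^+(h)^{-1}\widetilde T(h\cdot F,k)W^-(h).
\]
Given a basis $h_1,\dots,h_l$ of $H$, define odd operators $d_i$ on functions
by $\widetilde T(F,\eta h_i)=T(F)+\eta\,(d_iT)(F)$, where $\eta$ is a new
generator. The last identity shows that $d_id_k+d_kd_i=0$ for all $i,k$, and
that
\begin{equation}\label{eq:taylor}
\widetilde T\Bigl(F,\sum_i\eta_ih_i\Bigr)=\sum_{r\ge0}\ \sum_{i_1<\dots<i_r}
\eta_{i_r}\cdots\eta_{i_1}(d_{i_1}\cdots d_{i_r}T)(F).
\end{equation}
Hence the Berezin integral $T=d_1\cdots d_lZ$ of any function $Z$ has the
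transformation law in (i). We have to choose $Z$ such that $T$ is invertible.
Shifts and homomorphisms preserve the body, so this can be done separately for
each body $F_0$ on $C$.

Define $\alpha$ by $(\eta h)\cdot F_0=F_0+\eta\,\alpha(h)$, and let
$H_0=\ker\alpha\subset H$. If $\frac12(\psi,q\psi)$ is the quadratic part of
$F_0$, then the part of $\eta\,\alpha(h)$ linear in $\psi$ is
$(\psi,\eta(P+q)h)$. So \eqref{eq:energy} holds on $H_0$, and there is a
rotation
\begin{equation}\label{eq:R}
R\in SO(\Kc)\quad\text{with}\quad Rr^-h=r^+h\quad\text{for all }h\in H_0 .
\end{equation}
Let $u\in\Cl(\Kc)$ be an even unitary with $u\,\cb(v)u^{-1}=\cb(Rv)$. Choose
the basis of $H$ such that $h_1,\dots,h_p$ span $H_0$ and have orthonormal
images under $r^-$. Choose linear forms $y_{p+1},\dots,y_l$ on the odd
densities with $y_i(\alpha(h_k))=\delta_{ik}$. We extend them by zero to the
even densities and regard them as odd scalar functions. With
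$\cb_i=\cb(r^-h_i)$, put
\[
Z=y_l\cdots y_{p+1}X,\qquad X=(-\kappa\sqrt c)^{-p}\,u\,\cb_p\cdots\cb_1 .
\]

For $h=\sum_{i>p}\eta_ih_i$ we have $y_i(h\cdot F_0)=\eta_i$ up to terms of
higher degree. Thus $\widetilde Z(F_0,h)=\eta_l\cdots\eta_{p+1}X$, and
$(d_{p+1}\cdots d_lZ)(F_0)=X$ by \eqref{eq:taylor}. For $i\le p$ the shift
$\eta h_i$ fixes $F_0$, and $\ell(F_0,\eta h_i)=0$. If a function has the value
$uX'$ at $F_0$, its image under $d_i$ therefore has the value
$-\kappa\sqrt c\,u[\cb_i,X']$, with the graded commutator. It follows that
$T(F_0)=u$.

So $T$ is even, and the values of $T^*T-1$ are nilpotent. Under shifts, $T^*T$
is conjugated by $W^-(h)$. Hence $V=T(T^*T)^{-1/2}$, defined by the binomial
series, satisfies (i).

For (ii), let $T_k$ be $(-1)^{k-1}d_1\cdots d_lZ$ with the factor $d_k$
omitted. Then $d_iT_k=\delta_{ik}T$, so
$\widetilde T_k(F,\sum\eta_ih_i)=T_k(F)+\eta_kT(F)$. The function
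$m=-\sum_k\varphi(h_k)T^{-1}T_k$ has the required property.
\end{proof}

Note that $V(F_0)=u$, and that every rotation satisfying \eqref{eq:R} may be
used.

We next cut spacetime into lenses. Fix a truncation $\Rc$ and a compact set $Q$
containing the supports of the elements of $H$. For $\lambda<1$ close to $1$
and small $\epsilon>0$, the surface
\[
\tau_\nu(\bx)=\epsilon+\max_{(t,\by)\in K_\nu^-}\bigl(t-\lambda|\bx-\by|\bigr)
\]
lies strictly above $K^-_\nu$ and strictly below $K_\nu^+$. Any surfaces with
this separation property may be used in what follows. Enumerate the subsets of
$\{1,\dots,N\}$ as $\sigma_1,\dots,\sigma_n$, each one after its proper
subsets. We call $j$ and $k$ \emph{independent} if neither of
$\sigma_j,\sigma_k$ contains the other. Let
$\tau_\infty(\bx)=\max(\rho-\lambda|\bx|,0)$, with $\rho$ so large that
$|t|<\tau_\infty$ on $Q$. Writing $\med$ for the median, we put
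\[
\theta_0=-\tau_\infty,\qquad
\theta_j=\med\Bigl(-\tau_\infty,\ \max_{i\le j}\min_{\nu\notin\sigma_i}\tau_\nu,\
\tau_\infty\Bigr),\qquad \min\emptyset=+\infty .
\]
Then $\theta_0\le\dots\le\theta_n=\tau_\infty$. Let $C_j$ be the lens between
$\theta_{j-1}$ and $\theta_j$. Since $\sigma_j\setminus\{\nu\}$ precedes
$\sigma_j$, we have on $C_j$
\begin{equation}\label{eq:cell}
t>\tau_\nu(\bx)\ \text{ for }\nu\in\sigma_j,\qquad
t<\tau_\nu(\bx)\ \text{ for }\nu\notin\sigma_j .
\end{equation}
If $\nu\in\sigma_j\setminus\sigma_k$ and $\nu'\in\sigma_k\setminus\sigma_j$,
the bases of $C_j$ and $C_k$ lie in $\{\tau_\nu<\tau_{\nu'}\}$ and
$\{\tau_\nu>\tau_{\nu'}\}$, respectively. So independent lenses have disjoint
bases.

A \emph{circuit} on open sets $O_1,\dots,O_n$ is a family of even invertible
functions $V_j$, localized in $O_j$, such that the coefficients of $V_j$ and
$V_k$ graded commute for independent $j,k$.

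\begin{lemma}\label{lem:circuit}
Suppose that
\begin{equation}\label{eq:sep}
O_j\cap K^-_\nu=\emptyset\ \text{ for }\nu\in\sigma_j,\qquad
O_j\cap K^+_\nu=\emptyset\ \text{ for }\nu\notin\sigma_j .
\end{equation}
Let $U=V_n\cdots V_1$ for a circuit on these sets. Then $U(0)^{-1}U$ satisfies
the causal relations of $\Rc$.
\end{lemma}

\begin{proof}
Fix $\nu$. If $j<k$, $\nu\in\sigma_j$ and $\nu\notin\sigma_k$, then $j$ and $k$
are independent. We can therefore reorder the product as $U=U^+U^-$, where
$U^+$ collects the factors with $\nu\in\sigma_j$. By \eqref{eq:sep}, $U^+$ does
not depend on $F_3$ and $U^-$ does not depend on $F_1$. Both sides of
\eqref{eq:C} are thus equal to $U(0)^{-1}U^+(F_1+F_2)U^-(F_2+F_3)$.
\end{proof}

The gates of the lenses $C_j$ form a circuit on the sets $C_j$, with values in
a finite dimensional Clifford algebra. In $U(h\cdot F)$ the intermediate Weyl
operators cancel, and $r_{\theta_0}h=r_{\theta_n}h=0$. So $U$ satisfies
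\eqref{eq:D} for $h\in H(G)$. Taking $c=1$ we obtain:

\begin{proposition}\label{prop:exist}
Every truncation has a matrix model. In particular $\fA\neq0$.
\end{proposition}

In the next section we need some room around the lenses. Let $C^\delta$ be the
open $\delta$-neighbourhood of $C$ for the norm $\max(|t|,|\bx|)$.

\begin{lemma}\label{lem:room}
The surfaces $\tau_\nu$ and $\delta>0$ can be chosen such that
$|t|<\tau_\infty$ on $Q^{6\delta}$, the sets $O_j=C_j^{6\delta}$ satisfy
\eqref{eq:sep}, and for independent $j,k$ the sets $O_j$ and $O_k$ are
spacelike separated and have disjoint projections to $\RR^s$.
\end{lemma}

\begin{proof}
We arrange by induction that the functions $\tau_\nu$ are totally ordered in a
neighbourhood of each point. Suppose that this holds for the first $\nu-1$ of
them, and replace $\tau_\nu$ by
\[
\tau'_\nu=\med(\tau_1,\dots,\tau_{\nu-1},\tau_\nu+\epsilon,\tau_\nu+2\epsilon,
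\dots,\tau_\nu+\nu\epsilon).
\]
This function is $\lambda$-Lipschitz and within $\nu\epsilon$ of $\tau_\nu$. So
it still separates $K_\nu^\pm$ if $\epsilon$ is small. Near a given point,
relabel such that $\tau_1\le\dots\le\tau_{\nu-1}$. Counting the entries on each
side of the median gives
\[
\tau'_\nu<\tau_k\ \Rightarrow\ \tau_k-\tau_\nu>(\nu-k+1)\epsilon,\qquad
\tau'_\nu>\tau_k\ \Rightarrow\ \tau_k-\tau_\nu<(\nu-k)\epsilon .
\]
By continuity, at most one of these cases occurs in a small neighbourhood. This
completes the induction.

Now $\{\tau_\nu<\tau_{\nu'}\}$ and $\{\tau_\nu>\tau_{\nu'}\}$ have disjoint
closures. For independent $j,k$, the compact sets $\overline C_j$ and
$\overline C_k$ therefore have disjoint projections. By \eqref{eq:cell}, points
$(t,\bx)\in\overline C_j$ and $(t',\by)\in\overline C_k$ satisfy
$|t-t'|\le\lambda|\bx-\by|$, so they are spacelike separated. The assertions
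follow by compactness.
\end{proof}

\section{Separation by matrix models}\label{sec:mat}

\begin{theorem}\label{thm:sep}
If $a\in\fF$ vanishes in all matrix models of some truncation $\Rc_0$, then
$a\in\Ic$.
\end{theorem}

The proof has four parts. We factorize an arbitrary S-matrix $s$ of level $0$
into a circuit. Its factors are not invariant under shifts, and to repair this
we construct a matrix model $S'$ containing anticommuting operators which
record the shift. We then reach the product $S'\!s$ from matrix models by
analytic continuation. Finally we choose $s$ so that $S'$ cancels.

\begin{proof}[First part of the proof]
Fix a truncation $\Rc\supset\Rc_0$ with $H\ne0$. Let $Q$ also contain the
supports of the finitely many functionals in an expression for $a$. Choose
$C_j$, $\delta$ and $O_j$ by Lemma~\ref{lem:room}.

\begin{lemma}\label{lem:factor}
For every S-matrix $s$ there is a circuit $(v_j)$ on the sets $C_j^\delta$,
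with values in the same algebra, such that $v_n(F)\cdots v_1(F)=s(F)$ whenever
$\supp F\subset Q$.
\end{lemma}

\begin{proof}
Let $\chi_j$ be the indicator function of $\{t<\theta_j\}$, smoothed by a
mollifier of small radius $\epsilon$, and put
$v_j(F)=s(\chi_jF)s(\chi_{j-1}F)^{-1}$. The product telescopes, and
$\chi_0=0$, $\chi_n=1$ on $Q$.

The set $Z=\supp(\chi_j-\chi_{j-1})$ is within distance $\epsilon$ of $C_j$. If
$(t,\bx)\in\supp\chi_{j-1}$ lies in the causal future of $(t',\by)\in Z$, then
\[
|\bx-\by|\le t-t'\le\theta_{j-1}(\bx)-\theta_{j-1}(\by)+4\epsilon
\le\lambda|\bx-\by|+4\epsilon .
\]
The two points thus have distance at most $4\epsilon/(1-\lambda)$. For small
$\epsilon$ there is therefore a function $f\in C_c^\infty(C_j^\delta)$ which
equals $1$ near $Z\cup(J_+(Z)\cap\supp\chi_{j-1})$. We apply \eqref{eq:C} with
$F_1=(\chi_j-\chi_{j-1})F$, $F_2=f\chi_{j-1}F$ and $F_3=(1-f)\chi_{j-1}F$, and
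obtain
\[
v_j(F)=s(f\chi_jF)\,s(f\chi_{j-1}F)^{-1}.
\]
So $v_j$ is localized in $C_j^\delta$. By \eqref{eq:C}, the values of $s$ on
spacelike separated functionals commute. Using disjoint sets of Grassmann
generators for the two functionals, we see that their coefficients graded
commute. Hence $(v_j)$ is a circuit.
\end{proof}

\smallskip\noindent\emph{Second part of the proof.}
Cover $Q$ by finitely many small lenses
\begin{equation}\label{eq:small}
\Omega=\{t_*<t<t_*+\tfrac12(\delta-|\bx-\bx_*|)\},
\end{equation}
each meeting $Q$, and choose a subordinate partition of unity on $Q$. For each
$\Omega$, expand $h|_\Omega$ in a basis of $H|_\Omega$ and multiply by the
corresponding function of the partition. This gives a finite decomposition
\begin{equation}\label{eq:modes}
h=\sum_{i=1}^w\varphi_i(h)\,e_i,\qquad h\in H .
\end{equation}
Here $e_i\in V_c$ is supported in $Q\cap\Omega_i$ for one of the lenses
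$\Omega_i$, and $\varphi_i(h)$ depends only on $h|_{\Omega_i}$. The set
$J_i=\{j: C_j^\delta\cap\Omega_i\ne\emptyset\}$ is nonempty. For $j\in J_i$ we
have $\Omega_i\subset O_j$, so $J_i$ contains no independent pair.

\begin{lemma}\label{lem:xi}
There is a finite dimensional C*-algebra $B\neq0$ with graded *-subalgebras
$B_j$, which graded commute for independent indices, and with the following
functions.
\begin{itemize}
\item[(i)] Even unitary $B_j$-valued functions $V_j$, localized in $O_j$. We
put $U_j=V_j\cdots V_1$ and $U_0=1$. The product $U_n$ satisfies \eqref{eq:D}
for $c=1$ and $h\in H(G)$.
\item[(ii)] Odd $B$-valued functions $\xi_1,\dots,\xi_w$ with
$\xi_i\xi_k+\xi_k\xi_i=0$ for all $i,k$, and with
\[
\xi_i(h\cdot F)=\xi_i(F)-\varphi_i(h),\qquad h\in H(G).
\]
For $j\in J_i$, the function $U_{j-1}\xi_iU_{j-1}^{-1}$ is $B_j$-valued and
localized in $O_j$.
\end{itemize}
\end{lemma}

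\begin{proof}
We make a separate construction of level $c=1/w$ for each $i$. Write $\Omega_i$
as in \eqref{eq:small}, with base $D_*$. We flatten the surfaces near
$\Omega_i$ by setting
\[
\theta'_j=\med(\theta_j-5\delta,\,t_*,\,\theta_j+5\delta),\qquad
\bar\theta_j=\med(\theta'_{j-1},\,t_*,\,\theta'_j).
\]
The map $t\mapsto\med(t-5\delta,t_*,t+5\delta)$ is monotone and $1$-Lipschitz,
and it moves points by at most $5\delta$. So
$\theta'_0\le\bar\theta_1\le\theta'_1\le\dots\le\theta_n'$ are surfaces, $Q$
lies between the first and the last, and the lens between $\theta'_{j-1}$ and
$\theta'_j$ is contained in $O_j$. The surface $\bar\theta_j$ cuts this lens in
two. Let $V_j^<$ and $V_j^>$ be gates of level $c$ for the lower and the upper
half, and put
\[
V^i_j=V_j^>V_j^<,\qquad \bar U_j=V_j^<V^i_{j-1}\cdots V_1^i .
\]
Under a shift $h\in H(G)$, the function $\bar U_j$ is multiplied from the left
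by $W(\sqrt c\,r_{\bar\theta_j}h)$ and by a phase.

If $j\in J_i$, then $C_j$ has a point within distance $2\delta$ of
$(t_*,\bx_*)$. On $D_*$ we thus have $\theta_{j-1}\le t_*+5\delta$ and
$\theta_j\ge t_*-5\delta$, and hence $\bar\theta_j=t_*$. Let $m$ be the
function of Lemma~\ref{lem:gate}(ii) for $\Omega_i$ and $\varphi_i$, and put
\[
\hat m=\bar U_j^{-1}m\,\bar U_j,\qquad j\in J_i .
\]
This does not depend on $j$. Indeed, for $j<k$ in $J_i$, all surfaces between
$\bar\theta_j$ and $\bar\theta_k$ equal $t_*$ on $D_*$. The lenses between them
have bases disjoint from $D_*$, so their gates commute with $m$. Since
$\bar\theta_j$ agrees on $D_*$ with the lower boundary of $\Omega_i$, we also
have $\hat m(h\cdot F)=\hat m(F)-\varphi_i(h)$.

Adjoin one more fermionic mode $\zeta$, with $\zeta^2=0$ and
$\{\zeta,\zeta^*\}=1$, and put
\[
\xi_i=\hat m+\zeta-\hat m^2\zeta^* .
\]
Then $\xi_i^2=\hat m^2-\hat m^2\{\zeta,\zeta^*\}=0$. As $\varphi_i(h)$ is an
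odd element of $G$, shifts do not change $\hat m^2$. So $\xi_i$ transforms like
$\hat m$.

Let $B$ be the tensor product of the $w$ finite dimensional algebras used in
these constructions, and let $V_j=\prod_iV^i_j$. The levels add up to $1$, and
different $\xi_i$ anticommute. Let $B_j$ be the *-algebra generated by the
Clifford algebras of all gates $V_j^<,V_j^>$ and, for those $i$ with
$j\in J_i$, by the Clifford algebra of $m$ and by $\zeta$. These Clifford
algebras are built on functions supported in the projection of $O_j$. The
commutation property now follows from Lemma~\ref{lem:room}, because no $J_i$
contains an independent pair. Finally, for $j\in J_i$ we have
$U_{j-1}\hat mU_{j-1}^{-1}=(V_j^<)^{-1}mV_j^<$, which gives the last assertion.
\end{proof}

By Lemma~\ref{lem:circuit}, $S'_\Rc=U_n(0)^{-1}U_n$ is a matrix model of $\Rc$.

\smallskip\noindent\emph{Third part of the proof.}
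Let $v$ be a function with values in any algebra $\Ec$. We take new generators
$\eta_1,\dots,\eta_w$ and define a $B\otimes\Ec$-valued function by
\[
v^\sharp(F)=v\Bigl(\Bigl(\sum_i\eta_ie_i\Bigr)\cdot F\Bigr)\Big|_{\eta_i=\xi_i(F)} .
\]
The $\xi_i(F)$ anticommute, and they graded commute with $G\otimes\Ec$. Hence
$v\mapsto v^\sharp$ is a homomorphism. By \eqref{eq:modes}, a shift of $F$ by
$h\in H(G)$ adds $\varphi_i(h)$ to $\eta_i$, while it subtracts $\varphi_i(h)$
from $\xi_i$. So $v^\sharp$ is invariant under these shifts. If $v$ is
localized in $C_j^\delta$, then only the $\xi_i$ with $j\in J_i$ occur in
$v^\sharp$.

For a circuit $v=(v_j)$ on the sets $C_j^\delta$, put
\[
S[v]=U(0)^{-1}U,\qquad U=U_n\,v_n^\sharp\cdots v_1^\sharp .
\]
We claim that
\begin{equation}\label{eq:claim}
a(S[v])=0\qquad\text{for every such circuit.}
\end{equation}

Suppose first that $\Ec$ is a finite dimensional C*-algebra, that the values of
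$v_j-1$ are nilpotent, and that the $v_j$ take values in graded *-subalgebras
$\Ec_j$ which graded commute for independent indices. Let
$z_j=(\log v_j)^\sharp$. Then $z_j$ is shift invariant, and by
Lemma~\ref{lem:xi} the function $U_{j-1}z_jU_{j-1}^{-1}$ is
$B_j\otimes\Ec_j$-valued and localized in $O_j$. The same holds for $z_j^*$,
since $U_{j-1}$ is unitary. For $\alpha,\beta\in\CC$ put
$X_j=\exp(\alpha z_j-\beta z_j^*)$. The functions
\[
V_j\,U_{j-1}X_jU_{j-1}^{-1}=U_jX_jU_{j-1}^{-1}
\]
form a circuit on the sets $O_j$. Their product is
$U_{\alpha\beta}=U_nX_n\cdots X_1$, which transforms under shifts like $U_n$.
By Lemma~\ref{lem:circuit},
$S_{\alpha\beta}=U_{\alpha\beta}(0)^{-1}U_{\alpha\beta}$ satisfies the
relations of $\Rc$. For $\beta=\bar\alpha$ it is unitary, hence a matrix model,
and so $a(S_{\alpha\bar\alpha})=0$. But $a(S_{\alpha\beta})$ is an entire
function of $(\alpha,\beta)$, so it vanishes identically. At
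$(\alpha,\beta)=(1,0)$ we get \eqref{eq:claim}.

In general, $S[v]$ is compatible with homomorphisms of $\Ec$, so it suffices to
treat the universal circuit. By Lemma~\ref{lem:free}, its algebra $\Ec$ is of
the type described in the appendix. Write $a(S[v])=\sum_kb_k\otimes f_k$ with
linearly independent $b_k\in B$. Each homomorphism of Lemma~\ref{lem:magnus}
maps $v$ to a circuit of the kind just treated, and therefore annihilates all
$f_k$. These homomorphisms separate points, so $f_k=0$. This proves
\eqref{eq:claim}.

Now let $s$ be an S-matrix of level $0$ with values in some algebra $\Ec$, and
take $v$ from Lemma~\ref{lem:factor}. The $e_i$ are supported in $Q$, and $s$
is invariant under all shifts. Hence
$(v_n^\sharp\cdots v_1^\sharp)(F)=s^\sharp(F)=s(F)$ for $\supp F\subset Q$, and
\eqref{eq:claim} becomes
\begin{equation}\label{eq:vanish}
a(S'_\Rc\,s)=0\quad\text{in }B\otimes\Ec .
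\end{equation}
The model $S'_\Rc$ does not depend on $s$.

\smallskip\noindent\emph{Fourth part of the proof.}
We now let $\Rc$ vary and write $B_\Rc$ for $B$. Let $B_\infty\ne0$ be the
product of the algebras $B_\Rc$ modulo the families which vanish for all
sufficiently large $\Rc$. Each defining relation holds in $S'_\Rc$ for large
$\Rc$. So these models define an S-matrix $S'$ of level $1$ with values in
$B_\infty$.

Let $S$ be the universal S-matrix with values in $\fA$, and let
$\mathcal X=B_\infty\otimes\fA$. Let $\Ec\subset\End\mathcal X$ be the graded
commutant of the left multiplications by $B_\infty$. The formula
\[
s(F)X=S(F)\,X\,S'(F)^{-1},\qquad X\in G\otimes\mathcal X,
\]
defines an $\Ec$-valued S-matrix of level $0$, since the two phases in
\eqref{eq:D} cancel. Write $a(\mathbf S\,s)=\sum_ka_k\otimes f_k\in\fF\otimes\Ec$
with linearly independent $f_k$. By \eqref{eq:vanish}, $a_k(S'_\Rc)=0$ for all
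$\Rc$. Thus $a(S'\!s)=0$ in $B_\infty\otimes\Ec$.

This algebra acts on $\mathcal X$. The operator $S'(F)s(F)$ preserves
$G\otimes1\otimes\fA$ and acts there as left multiplication by $S(F)$. Applying
$a(S'\!s)$ to $1\otimes1$, we get $1\otimes a(S)=0$, that is, $a\in\Ic$.
\end{proof}

\section{C*-structure}\label{sec:cstar}

\begin{theorem}\label{thm:main}
The dynamical algebra $\fA$ is nonzero and has the following properties.
\begin{itemize}
\item[(i)] For every finite dimensional *-invariant subspace $\Lc\ni1$ of
$\fA$, there is an injective linear map $\pi_\Lc$ from $\Lc$ to a complex
matrix algebra such that
\[
\pi_\Lc(1)=1,\qquad\pi_\Lc(a^*)=\pi_\Lc(a)^*,\qquad
\pi_\Lc(ab)=\pi_\Lc(a)\pi_\Lc(b)\quad\text{if }a,b,ab\in\Lc .
\]
\item[(ii)] $\fA$ is a *-subalgebra of an algebraic ultraproduct of matrix
algebras. Let ${}^*\RR$ and ${}^*\CC$ be the corresponding ultrapowers. Then
$\fA$ has a C*-norm with values in the ordered field ${}^*\RR$, and a
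normalized trace $\omega:\fA\to{}^*\CC$ with $\omega(a^*a)>0$ for all $a\ne0$.
\end{itemize}
In particular, $\sum_ka_k^*a_k=0$ holds in $\fA$ only if all $a_k$ vanish.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:exist}, $\fA\neq0$. Choose a linear lift
$a\mapsto\hat a$ from $\Lc$ to $\fF$ with $\hat1=1$. The elements
$\widehat{a^*}-\hat a^*$ and $\widehat{ab}-\hat a\hat b$, for $a,b,ab\in\Lc$,
span a finite dimensional subspace of $\Ic$. It lies in some $\Ic_\Rc$. Each
matrix model of $\Rc$ gives a *-homomorphism on $\fF$ which annihilates this
subspace. By Theorem~\ref{thm:sep}, these homomorphisms separate the points of
the lift of $\Lc$, and finitely many of them suffice. Their direct sum gives
(i).

The subspaces $\Lc$ form a directed set. Take an ultrafilter on it which
contains all sets $\{\Lc:\Lc\supset\Lc_0\}$. Then $a\mapsto(\pi_\Lc(a))_\Lc$ is
an injective *-homomorphism into the ultraproduct. The operator norms and the
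normalized traces of the matrices $\pi_\Lc(a)$ define $\|a\|$ and $\omega(a)$.
\end{proof}

For the rest of this section we consider the Dirac field in four dimensions.
For $k\in V_c$ and a generator $\eta$, put $F_k=(\psi,\eta k)$, and define the
selfadjoint field $\Psi(k)\in\fA$ by $S(F_k)=1+\kappa\eta\,\Psi(k)$. Let
$\Delta_R$ and $\Delta_A$ be the retarded and advanced inverses of $P$, and let
$\langle k,k'\rangle$ be the $L^2$ scalar product of the Cauchy data of
$(\Delta_R-\Delta_A)k$ and $(\Delta_R-\Delta_A)k'$. We use
\cite[Thm.~5.2 and Prop.~6.1]{BDFR}, whose proofs involve only linear and
constant functionals. They state that $\Psi$ is real linear, that
$\{\Psi(k),\Psi(k')\}=\langle k,k'\rangle$, and that $\Psi(k)=0$ if
$\langle k,k\rangle=0$. So the fields generate the CAR algebra, which is
simple.

Let $\fB\subset\fA$ be the *-algebra generated by the $\Psi(k)$ and the $S(F)$
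with $F\in\Fc(\RR)$. Its generators are bounded uniformly in all real valued
C*-seminorms, so there is a maximal such seminorm $p$. Let $\Gamma$ be the
group with generators $[F]$, $F\in\Fc(\RR)$, and relations $[0]=1$ and
\eqref{eq:C}. We denote the image of $\gamma\in\Gamma$ in $\fB$ by $S_\gamma$.

\begin{corollary}\label{cor:real}
For elements $c_\gamma$ of the CAR algebra, almost all but not all of them
zero, we have $p(\sum_\gamma S_\gamma c_\gamma)>0$. In particular, the group
algebra of $\Gamma$ and the CAR algebra are embedded in the enveloping
C*-algebra of $\fB$.
\end{corollary}

\begin{proof}
The norm of Theorem~\ref{thm:main} is finite on $\fB$, and its standard part is
a nonzero C*-seminorm. So $\fB$ has a nonzero representation $\pi$, which is
faithful on the CAR algebra. Shifts preserve the body, and hence
$F\mapsto S(F)\otimes[F_0]$ is a unitary S-matrix of level $1$. It induces a
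*-homomorphism $\fB\to\fB\otimes\CC\Gamma$. We compose it with the tensor
product of $\pi$ and the regular representation $\varrho$ of $\Gamma$. The
given element is mapped to
$\sum_\gamma\pi(S_\gamma c_\gamma)\otimes\varrho(\gamma)\neq0$.
\end{proof}

We finally show that ${}^*\RR$ cannot be replaced by $\RR$, even on $\fB$. The
reason is that a real norm extends causality to regions which are connected by
a single light ray, whereas the algebraic relations do not.

\begin{theorem}\label{thm:inf}
There is an element $z\ne0$ of $\fB$ with $p(z)=0$. Hence neither $\fB$ nor
$\fA$ has a real valued C*-norm or a faithful *-representation on a complex
pre-Hilbert space.
\end{theorem}

\begin{proof}
Let $\beta\in\Lambda^2E^*$ be nondegenerate, and let $F=g\,\beta(\psi)^2$ with
a test function $g$ supported in $\{|t|<1\}$ and $g(0)\ne0$. An example is the
interaction $g(\overline\psi\psi)^2$. Let $Z_1$ be a closed Euclidean ball in
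$\{t\ge x^1,\ t<-1\}$ which contains $(-2,-2,0,0)$, and let $Z_2=-Z_1$.

There is a test function $k_1$ supported in $Z_1$ with $0\in\supp\Delta_Rk_1$.
Indeed, the retarded fundamental solution is singular on the forward light
cone, so its support contains $(2,2,0,0)$. For each neighbourhood of $0$, the
test functions $k$ for which $\Delta_Rk$ vanishes there thus form a proper
closed subspace of the Fr\'echet space of those supported in $Z_1$. Baire's
theorem gives $k_1$. In the same way we find $k_2$ supported in $Z_2$ with
$0\in\supp\Delta_Ak_2$. Put
\[
z=\{\Psi(k_2),\,S(F)\Psi(k_1)S(F)^{-1}\}.
\]

Let $k$ be the translate of $k_1$ by a small positive time. Its support is
spacelike to $Z_2$. We factorize $S(F_{k_2}+F+F_k)$, with different generators
in $F_{k_2}$ and $F_k$, once by the order in time and once by spacelike
separation. This gives
\[
S(F_{k_2})S(F)S(F_k)=S(F)S(F_k)\,S(F)^{-1}\,S(F_{k_2})S(F).
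\]
So $z$ vanishes when $k_1$ is replaced by $k$. Since
$p(\Psi(k-k_1))^2\le\frac12\langle k-k_1,k-k_1\rangle$ tends to zero with the
translation, we obtain $p(z)=0$.

To prove $z\ne0$, we show that the same expression is nonzero in a matrix model
of any given truncation. Put $h_1=\chi\Delta_Rk_1$ and $h_2=\chi\Delta_Ak_2$,
where $\chi(t)$ has compact support and equals $1$ on a time interval
containing $Z_1$ and $Z_2$. We may assume that $h_1,h_2\in H$. We use the
circuit of Proposition~\ref{prop:exist} with the following choices. We move the
$\tau_\nu$ slightly so that $\tau_\nu(\mathbf 0)\ne0$, and we add to them the
four surfaces $\pm1$ and $\pm(\epsilon-|\bx|/2)$. For small $\epsilon$, the
origin then lies in a lens $C_j$ on which $g$ has no zeros. We enumerate first
the subsets containing neither of the surfaces $\pm1$, then those containing
$-1$ but not $+1$, and then the others. This gives $U=U^+U^\circ U^-$, with
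factors localized in $t>1$, $|t|<1$ and $t<-1$. Let $r_-$ and $r_+$ be the
Cauchy data on the lower and the upper boundary of the middle region.

The functional $F_{k_1}$ agrees with $(\eta h_1)\cdot0$ for $t<-1$, and
$F_{k_2}$ agrees with $(\eta h_2)\cdot0$ for $t>1$. Hence
\[
U^-(F_{k_1})=W(\eta\,r_-h_1)U^-(0),\qquad
U^+(F_{k_2})=U^+(0)W(\eta\,r_+h_2)^{-1}.
\]
Up to conjugation by $U^\circ(0)U^-(0)$, the image of $z$ is therefore
\begin{equation}\label{eq:z}
-\{\cb(r_+h_2),\,U^\circ(F)\,\cb(r_-h_1)\,U^\circ(F)^{-1}\}.
\end{equation}

It remains to choose the rotations \eqref{eq:R} at the body $F$. As $F$ has no
quadratic part, the elements of $H_0$ solve $Ph=0$. On each lens other than
$C_j$, \eqref{eq:energy} lets us choose a rotation with $Rr^-h=r^+h$ for
\emph{all} $h\in H$ which solve $Ph=0$ on that lens. In the region $|t|<1$
these include $h_1$ and $h_2$. Then \eqref{eq:z} is the number
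$-(r_{\theta_j}h_2,R_j\,r_{\theta_{j-1}}h_1)$, where $R_j\in SO(\Kc)$ is the
rotation for $C_j$, extended by the identity on $\Kc^\perp$.

On $C_j$ we have $H_0=0$, because the contraction of $\beta^2$ with a nonzero
vector of $E$ is nonzero. So $R_j$ is arbitrary. Neither $h_1$ nor $h_2$
vanishes identically on $C_j$. By \eqref{eq:energy}, both vectors in the scalar
product thus have nonzero components in $\Kc$. The scalar product is then not
constant in $R_j$, and it is nonzero for some choice. Hence $z\neq0$.

For the last assertion, note that $\fB$ acts by bounded operators in every
*-representation on a complex pre-Hilbert space.
\end{proof}

\begin{remark}
The proof of \cite[Thm.~6.2]{BDFR} induces a representation from a group of
unitaries in the CAR algebra to the group which they generate together with the
S-matrices. Such a representation need not respect the linear relations that
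hold in $\fB$ between elements of different cosets.
\end{remark}

\section{Conclusions and Outlook}

For nonderivative interactions, causal factorization and the Schwinger--Dyson
equation of Fermi fields are compatible with positivity on the whole dynamical
algebra. Every finite system of equations and inequations among S-matrices,
interacting fields and time ordered products that holds in $\fA$ can be
realized by matrices. Proposition~\ref{prop:max} and Theorem~\ref{thm:inf} show
that the invariant space of interactions cannot be enlarged and that the norm
cannot be made real.

We have not decided whether $\fA$ has any complex valued state. The size of our
matrices depends on the truncation, and we have no uniform bounds for composite
fields. It also remains to treat curved spacetimes, couplings to Bose fields,
and families of derivative couplings which, like those of \cite{BF21}, do not
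form a vector space.

\appendix
\section{Partially commuting variables}

The following lemma combines the Magnus expansion for partially commuting
variables (see \cite{BHS}) with the projection lemma for words \cite{CP}.
Tensor product models of a similar form are used in \cite{CC}. We include a
proof because we need the graded case.

Let $Y_1,\dots,Y_n$ be disjoint sets of even and odd letters, and let
$Y^\times$ be a set of even letters among them. Two letters are called
independent if their indices are. Let $\Ec$ be generated by the letters and by
the inverses of $1+y$, $y\in Y^\times$, with the only relations that
independent letters graded commute.

\begin{lemma}\label{lem:magnus}
For $0\ne f\in\Ec$ there is a graded homomorphism $\pi$ into a finite
dimensional C*-algebra with the following properties: $\pi(f)\ne0$; all
sufficiently long words are mapped to zero; and the sets $\pi(Y_j)$ lie in
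graded *-subalgebras $\Ec_j$ which graded commute for independent indices.
\end{lemma}

\begin{proof}
Call two words equivalent if they differ by exchanges of adjacent independent
letters. Call a word reduced if between any two occurrences of a letter $y$
there is a different letter which is not independent of $y$. The algebra $\Ec$
is spanned by products $f_1(y_1)\cdots f_r(y_r)$, where $y_1\cdots y_r$ runs
through representatives of the reduced words. Here $f_i(0)=0$, and $f_i$ is a
polynomial, divided by a power of $1+y_i$ if $y_i\in Y^\times$.

Write $f$ in this form and expand all factors in Taylor series. The resulting
words $y_1^{n_1}\cdots y_r^{n_r}$, $n_i\ge1$, are pairwise inequivalent.
Indeed, two occurrences of $y$ belong to the same power exactly if every
different letter between them is independent of $y$, and this condition is
invariant under equivalence. Since $f\neq0$, the rational function in $r$
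commuting variables which belongs to some reduced word is nonzero. So some word
$w_0$ has a nonzero coefficient.

Send all letters not occurring in the expression for $f$ to zero. Let $\varpi$
run through the sets $\{j,k\}$ of indices which are not independent, including
$j=k$. Let $T_\varpi$ have as orthonormal basis the words of length at most
$|w_0|$ in the remaining letters with index in $\varpi$. We grade $T_\varpi$ by
the parity of words if $|\varpi|=1$, and trivially otherwise. On
$\bigotimes_\varpi T_\varpi$, let $y\in Y_j$ act by left multiplication in all
factors with $j\in\varpi$, where words that become too long are replaced by
zero. Let $\Ec_j$ be the algebra of all operators on these factors. Independent
indices share no factor, and long words act as zero. This defines $\pi$.

A word $w$ maps the product of the empty words to zero or to
$\pm\bigotimes_\varpi w_\varpi$, where $w_\varpi$ is the subword of letters
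with index in $\varpi$. For $w_0$ the second case occurs. The subwords
determine $w$ up to equivalence. To see this, suppose that $w'$ has the same
subwords. The first letter of $w$ is then preceded in $w'$ only by letters
independent of it, so it can be moved to the front, and one continues by
induction. The contribution of $w_0$ to $\pi(f)$ is therefore not cancelled.
\end{proof}

\end{document}
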